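\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Effective cones and modular forms]{The effective cone of the projectivized Hodge bundle and the vanishing of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every genus $g\geq 2$ we determine, up to constants depending only on $g$, how much of the boundary can be subtracted from a class $jh+k\lambda$ on the projectivized Hodge bundle without leaving the pseudo-effective cone. It follows that this cone is never polyhedral. For $g\geq 3$ a non-constant Teichm\"uller modular form of weight $\rho$ has $\rho_3>0$ and vanishes along $\Delta_0$ to order at most a constant times $(\rho_1\rho_2\rho_3^{g-2})^{1/g}$. Determinants of theta functions show that this is sharp, up to the constant, on every ray of polynomial weights. In genus two we find a chain of five extremal divisors and the exact bound for the weights $(j,k)$ with $j\leq 18k$.
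\end{abstract}

\maketitle

\section{Introduction}

Let $\EE$ be the Hodge bundle on the moduli stack $\bM_g$ of stable complex curves of genus $g\geq 2$. A highest weight $\rho=(\rho_1\geq\dots\geq\rho_g)$ of ${\rm GL}(g)$ determines a bundle $\EE_\rho$, whose sections are the Teichm\"uller modular forms of weight $\rho$. If $\EE_\rho=\Sym^j(\EE)\otimes\det(\EE)^k$, a non-zero form vanishing to order $b_i$ along the boundary divisors $\Delta_i$ is the equation of an effective divisor of class
\[
jh+k\lambda-\sum_i b_i\delta_i
\]
on the bundle $\PP(\EE)$ of lines in $\EE^\vee$. Here $h=c_1(\OO(1))$ and $\lambda=c_1(\EE)$.

Van der Geer and Kouvidakis \cite{GK} used this to obtain modular forms from geometry. They showed that the branch divisor of the canonical map for $g=2$, the canonical curve for $g=3$ and the quadric through the canonical curve for $g=4$ have the classes
\[
6h+8\lambda-\delta_0-\delta_1,\qquad 4h+8\lambda-\delta_0-2\delta_1,\qquad 2h+8\lambda-\delta_0-\delta_1-\delta_2 .
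\]
The first two give the forms $\chi_{6,8}$ and $\chi_{4,0,8}$ of \cite{CFG1,CFG2}. On the dual bundle divisor classes were computed by Korotkin and Zograf \cite{KZ} and by Gheorghita \cite{Gh}, who also proved that the divisor of differentials with a double zero is extremal.

These results concern individual divisors. Here we ask which classes are effective, and we answer this in every genus up to constants. For $j,k\geq 0$ let $\beta_g(j,k)$ be the largest $b$ such that $jh+k\lambda-b\delta_0$ is pseudo-effective. We show in Theorem \ref{cone} that
\[
\varepsilon_g\,(j+k)^{1/g}k^{1-1/g}\leq\beta_g(j,k)\leq C_g\,(j+k)^{1/g}k^{1-1/g}
\]
with positive constants $\varepsilon_g,C_g$, while the other boundary coefficients can be of size $k$ and no larger. So the ratio $k/b_0$, which is $8$ in the three examples, can be made arbitrarily small in each genus. Moreover the pseudo-effective cone of $\PP(\EE)$ is not polyhedral for any $g\geq2$, so that no finite list of divisors spans it.

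Our main result, Theorem \ref{main}, treats all weights. For $g\geq3$ every non-constant form $F$ of weight $\rho$ satisfies
\[
\rho_3>0\qquad\text{and}\qquad \ord_{\Delta_0}F\leq C_g\,\bigl(\rho_1\,\rho_2\,\rho_3^{\,g-2}\bigr)^{1/g}.
\]
Conversely, on every ray of weights with $\rho_3>0$ and $\rho_g\geq0$ there are forms that attain this bound up to a factor depending only on $g$. Thus only the first three entries of the weight matter.

For $g=2$ we can be much more precise. The branch divisor of \cite{GK} turns out to be the second in a chain of five extremal divisors, and these give (Theorem \ref{genus2})
\[
\beta_2(j,k)=\min\Bigl\{\frac{j+3k}{30},\,\frac{j+6k}{48},\,\frac{j+12k}{72},\,\frac{j+18k}{90}\Bigr\}\qquad\text{for } j\leq18k .
\]
For $j/k\to\infty$ all limit points of $jk/\beta_2(j,k)^2$ lie between $120$ and $128$.

We do not close this last gap, nor do we find the best constants for $g\geq3$. For $j=0$ that is essentially the slope problem for $\bM_g$, whose order of magnitude in $g$ was recently found by Bakker and Grushevsky \cite{BG}. For weights with $\rho_g<0$ we prove only the upper bound. Non-polyhedral effective cones are known for moduli of pointed curves, see Mullane \cite{Mullane} and Braun \cite{Braun}.

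Our divisors are determinants of Taylor coefficients of theta functions. They are relatives of the modular Wronskians in one variable \cite{Mason} and of the forms made from gradients of odd theta functions \cite{CGG}. A zero estimate in the manner of Philippon \cite{Ph}, proved in an appendix, controls where they vanish. The same determinants supply the test classes for the upper bound. There we differentiate the equation of a divisor and intersect, as Ein and Lazarsfeld do for curves on a surface \cite{EL}.

We write $D\geq D'$ if $D-D'$ is pseudo-effective, and $a\ll b$ if $a\leq Cb$ with $C$ depending only on $g$. Pullbacks of classes keep their names. We use freely that $\EE$ is nef and that $\lambda$ is big on $\bM_g$.

\section{The Case of Genus Two}\label{sec2}

We identify $\bM_2$ with the standard toroidal compactification of $\mathcal A_2=\bM_2-\Delta_0$. As $10\lambda=\delta_0+2\delta_1$, the class of a divisor on $\PP(\EE)$ can be written uniquely as
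\[
(j,k,b):=jh+k\lambda-b\delta_0,\qquad j,\,k,\,2b\in\ZZ .
\]
Over $\mathcal A_2$ an effective divisor of this class has an equation $F(\tau,v)$ that is holomorphic on $\mathfrak H_2\times\CC^2$ and homogeneous of degree $j$ in $v$. It satisfies
\begin{equation}\label{modular}
F(\gamma\tau,{}^t(c\tau+d)^{-1}v)=\pm\det(c\tau+d)^kF(\tau,v)
\end{equation}
for $\gamma\in{\rm Sp}(4,\ZZ)$ with lower blocks $c,d$, the sign being a character.

By \cite{Mumford} we have $2c_2(\EE)=\lambda^2$, $\lambda^3=1/2880$, $\lambda^2\delta_0=0$ and $\lambda\delta_0^2=-1/24$. The classes $h^2,h^3,h^4$ push down to $\lambda,\lambda^2/2,0$. Hence the pairing $\langle D,D'\rangle=2880\,D\cdot D'\cdot h^2$ is given for $D=(j,k,b)$ by
\[
\langle D,D\rangle=k(j+k)-120\,b^2,\qquad \langle D,h\rangle=k/2 .
\]
Since $h$ is nef, distinct prime divisors pair non-negatively, and effective divisors have $k\geq0$. They also have $j\geq0$.

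\begin{proposition}\label{adjunction}
A prime divisor $D\neq\Delta_0$ of class $(j,k,b)$ satisfies $\langle D,D\rangle\geq-k$, that is, $120\,b^2\leq k(j+k+1)$.
\end{proposition}

\begin{proof}
Let $\partial F(\tau,v)$ be the derivative of $F(\tau+s\,v\,{}^tv,v)$ at $s=0$. Put $v'={}^t(c\tau+d)^{-1}v$ and $e={}^tv(c\tau+d)^{-1}cv$. Replacing $\tau$ by $\tau+s\,v\,{}^tv$ multiplies $\det(c\tau+d)$ by $1+se$, divides $v'$ by $1+se$, and adds $s\,v'\,{}^tv'+O(s^2)$ to $\gamma\tau$. So \eqref{modular} gives
\[
\partial F(\gamma\tau,v')=\pm\det(c\tau+d)^k\bigl(\partial F+(j+k)\,e\,F\bigr)(\tau,v).
\]
Thus $\partial F$ restricts to a section of $\OO_D(D+2h)$. This section is regular also over $\Delta_0$, because the $\partial/\partial\tau_{ab}$ are regular vector fields in the toroidal charts. If it is non-zero, then $\langle D,D+2h\rangle\geq0$, as claimed.

If it is zero, then $\partial F/F$ is holomorphic and quadratic in $v$. It is therefore a $1$-form $\eta$ on $\mathfrak H_2$, with $\gamma^*\eta=\eta+(j+k)\,d\log\det(c\tau+d)$. This is a holomorphic connection on $\det(\EE)^{j+k}$ over $\mathcal A_2$. Since $\mathcal A_2$ contains complete curves and $\lambda$ is ample on it, we get $j=k=0$. Then $F$ is constant, which contradicts $D\neq\Delta_0$.
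\end{proof}

Equality holds for $D_1=\Delta_1$, of class $(0,5,\frac12)$. It also holds for the closure $D_2$ of the branch divisor of the canonical map, which is prime and has class $(6,3,\frac12)$ by \cite[Prop.\ 2.1]{GK}. To continue the list we use theta functions, which we introduce for any $g\geq2$. For even $n\geq2$ and $r\in(\ZZ/n\ZZ)^g$ put
\[
\theta_r(\tau,z)=\sum_{m\equiv r \bmod n}\exp\bigl(\pi i\,{}^tm\tau m/n+2\pi i\,{}^tmz\bigr).
\]
These form a basis of the sections of the $n$th power of the principal polarization. By the transformation formula \cite{Igusa} the vector $\theta=(\theta_r)$ satisfies
\begin{equation}\label{theta}
\theta(\gamma\tau,{}^t(c\tau+d)^{-1}z)=\det(c\tau+d)^{1/2}\,e^{\pi in\,{}^tz(c\tau+d)^{-1}cz}\,R_\gamma\,\theta(\tau,z)
\end{equation}
with constant matrices $R_\gamma$. At a general point of $\Delta_0$, with local equation $q=e^{2\pi i\tau_{gg}}$, the function $\theta_r$ is divisible by $q^{r_g^2/2n}$, where we choose $|r_g|\leq n/2$.

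Take $g=2$. Let $f_1,\dots,f_N$ be the basis of the even (resp.\ odd) theta functions formed by the $\theta_r+\theta_{-r}$ (resp.\ $\theta_r-\theta_{-r}$). Let $W$ be the determinant of the first $N$ even (resp.\ odd) Taylor coefficients in $t$ of the $f_i(\tau,tv)$. The exponential factor in \eqref{theta} acts on these coefficients by a unipotent matrix. So $W$ satisfies \eqref{modular} with $k=N/2$ and $j=N(N-1)$ (resp.\ $j=N^2$).

To see that $W\neq0$, let $\tau=iyS$ with $S$ a very general positive definite matrix and $y\to\infty$. After rescaling, $f_i$ tends to $\cos(2\pi\,{}^tm_iz)$ (resp.\ $\sin(2\pi\,{}^tm_iz)$), where $\pm m_i$ are the shortest vectors in $\pm r+n\ZZ^2$. In the limit $W$ becomes a non-zero multiple of the Vandermonde determinant of the $({}^tm_iv)^2$, and these are distinct for general $v$.

We use the even functions for $n=2$, the odd ones for $n=4$ and the even ones for $n=4$. Here $N=4,6,10$, and the exponents $r_2^2/2n$ add up to $\frac12,1,2$. We obtain effective divisors with classes
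\[
D_3=(12,2,\tfrac12),\qquad D_4=(36,3,1),\qquad D_5=(90,5,2).
\]
Forms of weight $(12,2)$ and $(36,3)$ were known from invariant theory, see \cite{CFG1,CG}. Writing $k_i$ for the second coordinate of $D_i$, one checks
\begin{equation}\label{chain}
\langle D_i,D_i\rangle=-k_i\quad(1\leq i\leq5),\qquad \langle D_i,D_{i+1}\rangle=0\quad(1\leq i\leq4).
\end{equation}

\begin{lemma}
The divisors $D_3,D_4,D_5$ are prime.
\end{lemma}

\begin{proof}
Let $D=(j,k,\nu/2)$ be one of them, so that $(k,\nu)$ is $(2,1)$, $(3,2)$ or $(5,4)$. It has a prime component $P=(j',k',\nu'/2)$ with $\langle P,D\rangle<0$, hence with $\langle P,P\rangle<0$. As $\langle\Delta_0,D\rangle>0$ we have $P\neq\Delta_0$. So $1\leq k'\leq k$ by Proposition \ref{adjunction}.

Put $e=k'\nu-k\nu'$. The class $k'D-kP$ has square $-30e^2$. Expanding this square and using $\langle P,P\rangle\geq-k'$ gives $30e^2<kk'(k+k')$. The only solution with $e\neq0$ is $k=5$, $(k',\nu')=(4,3)$. In that case Proposition \ref{adjunction} gives $j'\geq63$. It also shows that $D-P$ has a component $(j'',1,b'')$ with $b''\geq\frac12$, and that $j''\geq28$. This contradicts $j=90$. So $e=0$ and $(k',\nu')=(k,\nu)$. Then $j'\geq j$ by the same proposition, and $P=D$.
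\end{proof}

\begin{theorem}\label{genus2}
The divisors $D_1,\dots,D_5$ span extremal rays of the pseudo-effective cone. For all $j,k\geq0$ we have $120\,\beta_2(j,k)^2\leq k(j+2k)$ and
\[
\beta_2(j,k)\leq\min\Bigl\{\frac{j+3k}{30},\,\frac{j+6k}{48},\,\frac{j+12k}{72},\,\frac{j+18k}{90}\Bigr\}.
\]
The last inequality is an equality for $j\leq18k$.
\end{theorem}

\begin{proof}
Each $D_i$ has negative square and pairs non-negatively with all other prime divisors. It is therefore extremal, as for a curve on a surface.

By Proposition \ref{adjunction} and the integrality of $k$, every prime divisor lies in the closed convex cone given by $j,k\geq0$ and $b\leq\sqrt{k(j+2k)/120}$. This proves the first inequality.

By \eqref{chain} the class $2h+D_i+D_{i+1}$ is orthogonal to $D_i$ and $D_{i+1}$. It pairs non-negatively with all other prime divisors. For $i=1,\dots,4$ this gives the four linear inequalities, with equality on the cone spanned by $D_i$ and $D_{i+1}$. These cones cover the range $0\leq j\leq18k$.
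\end{proof}

\section{Classes on the flag bundle}

Let $X\to\bM_g$ be the bundle of complete flags $V_1\subset\dots\subset V_g=\EE^\vee$, and let $X_2$ be the bundle of flags $V_1\subset V_2$. Put
\[
x_i=-c_1(V_i/V_{i-1}),\qquad h_i=x_1+\dots+x_i,\qquad L_\rho=\sum\rho_ix_i .
\]
The $h_i$ are nef, with $h_1=h$ and $h_g=\lambda$. The sections of $L_\rho$ are the modular forms of weight $\rho$. We fix a smooth projective variety that is finite and surjective over $\bM_g$, see \cite{Looijenga}, and we write $X'$ and $X_2'$ for the flag bundles over it. Pseudo-effectivity can be tested after pullback to $X'$.

We write $\lambda_i=c_i(\EE)$, work in rational cohomology, and use the following known facts.
\begin{enumerate}
\item[(a)] We have $c(\EE)c(\EE^\vee)=1$, and in particular $\lambda_g^2=0$ \cite{Mumford}.
\item[(b)] The class $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\bM_g$. The numbers $\int_{\bM_g}\lambda_g\lambda_{g-1}\lambda_{g-2}$ (for $g\geq2$) and $\int_{\bM_{g,1}}\psi^{g-1}\lambda_g\lambda_{g-1}$ (for $g\geq1$) are positive \cite{Faber,FP}.
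\item[(c)] Products of Schur classes of nef bundles have non-negative degree on subvarieties \cite{FL}. Recall that $c_1^m$ is a positive combination of all Schur classes of degree $m$.
\item[(d)] For $g\geq3$ we have ${\rm Pic}(\mathcal M_g)=\ZZ\lambda$ \cite{AC}, and every section of $\EE_\rho$ over $\mathcal M_g$ extends to $\bM_g$ \cite[\S14]{CFG2}.
\end{enumerate}

In the rest of this section $g\geq3$. Put
\[
\Pi=h_1^{2g-2}h_2^{2g-4},\qquad \phi=c_{g-1}(\EE^\vee/V_1)\,c_{g-2}(\EE^\vee/V_2).
\]
The class $\phi$ has degree one on the fibres of $X_2$. We denote by $\xi$ the gluing map $\bM_{g-1,2}\to\Delta_0$ and also the induced map of flag bundles.

\begin{lemma}\label{relations}
\begin{enumerate}
\item[(i)] The class $\Pi$ is annihilated by $h_1^2$ and by all cubic monomials in $h_1,h_2$.
\item[(ii)] We have $h_1h_2\Pi=\lambda_g\lambda_{g-1}\phi$.
\item[(iii)] We have $\xi^*\Pi=\lambda_{g-1}\lambda_{g-2}\phi$ and $\xi^*(\delta_0\Pi)=-(\psi_1+\psi_2)\,\xi^*\Pi$.
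\end{enumerate}
\end{lemma}

\begin{proof}
By (a) we have
\begin{equation}\label{chern}
c(\EE)\,c(\EE^\vee/V_i)=\prod_{a\leq i}(1-x_a)^{-1}.
\end{equation}
For $i=1$ this gives
\begin{equation}\label{top}
x_1^{2g}=0,\qquad x_1^{2g-1}=\lambda_g\,c_{g-1}(\EE^\vee/V_1).
\end{equation}
Also $(1-x_1^2)^{-1}(1-x_2^2)^{-1}=\prod_{a\geq3}(1-x_a^2)$ vanishes in degree $2g-2$. Multiplying by $x_1^{2g-2}$ gives $x_1^{2g-2}x_2^{2g-2}=0$, and (i) follows.

For (ii), take the part of degree $2g-3$ of \eqref{chern} for $i=2$. Multiply it by $x_1^{2g-1}$, which is annihilated by $x_1$ and by $\lambda_g$.

On $\bM_{g-1,2}$ the $\lambda_i$ become the Hodge classes of genus $g-1$, so that $\lambda_g=\lambda_{g-1}^2=0$. There \eqref{chern} gives $x_1^{2g-1}=0$ and $x_1^{2g-2}=\lambda_{g-1}c_{g-1}(\EE^\vee/V_1)$. The argument for (ii), now in degree $2g-4$, yields the formula for $\xi^*\Pi$. Finally $\xi^*\delta_0+\psi_1+\psi_2$ is a sum of divisors lying over the boundary of $\bM_{g-1}$, and these are annihilated by $\lambda_{g-1}\lambda_{g-2}$.
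\end{proof}

\begin{lemma}\label{big}
There is an $\varepsilon>0$ such that $h_i\geq\varepsilon\lambda$ for $3\leq i\leq g$.
\end{lemma}

\begin{proof}
It suffices to show that the nef class $h_i$ has positive top power on the Grassmann bundle of the $V_i$. Let $s_\nu$ denote the Schur polynomial in the Chern roots, and take the partition with $i$ parts
\[
\nu=(g-i,\dots,g-i)+(g,g-1,g-2,0,\dots,0).
\]
By (c) the top power of $h_i$ is at least the degree of $s_\nu(V_i^\vee)$. This class pushes down to $s_{(g,g-1,g-2)}(\EE)$. By (a) the complete symmetric functions of the Chern roots of $\EE$ are the $\lambda_m$. The Jacobi--Trudi formula then gives $s_{(g,g-1,g-2)}(\EE)=\lambda_g\lambda_{g-1}\lambda_{g-2}$, which is positive by (b).
\end{proof}

\section{Divisors from theta functions}\label{sectheta}

In this section $g\geq2$. A point of $X$ outside $\Delta_0$ gives a principally polarized abelian variety $A$ with a flag $V_1\subset V_2\subset\Lie A$. We call the flag \emph{special} if there is an abelian subvariety $B\neq A$ such that
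\[
V_1\subset\Lie B,\qquad\text{or}\qquad \dim B\leq g-2\ \text{ and }\ V_2\cap\Lie B\neq0 .
\]
Otherwise we call the flag, and the point, \emph{good}. A very general flag on any $A$ is good. On $V_2$ we use coordinates $z=t_1v_1+t_2v_2$ with $v_1\in V_1$.

Let $\Lambda\subset\ZZ_{\geq0}^2$ be a finite set that contains with $\alpha$ also $\alpha-(1,0)$ and $\alpha+(1,-1)$, whenever these lie in $\ZZ_{\geq0}^2$. The monomials $t^\alpha$ with $\alpha\notin\Lambda$ then span an ideal that does not depend on $v_1,v_2$. Fix an even $n\geq2$. We define a vector bundle $J_\Lambda$ on $X$ by taking power series on $V_2$ modulo this ideal, glued with the exponential factor of \eqref{theta}.

This makes sense at the boundary too. Indeed, cover $\bM_g$ by small charts, each with a symplectic homology basis whose $a$-cycles span a space containing the vanishing cycles. The normalized differentials trivialize $\EE$ on such a chart. On an overlap $c$ is locally constant and $c\tau+d$ is a transition matrix of $\EE$. So the exponential factor is holomorphic there.

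The factor is $1+O(z^2)$, so it does not affect the graded pieces of the filtration of $J_\Lambda$ by degree. In particular $J_\Lambda$ has a filtration whose quotients are line bundles of class $\alpha_1x_1+\alpha_2x_2$ with $\alpha\in\Lambda$.

Put $N=n^g$. By \eqref{theta} the product $\bigwedge_r\theta_r$ is a section of $\wedge^NJ_\Lambda\otimes\det(\EE)^{N/2}$ outside $\Delta_0$, up to a character of ${\rm Sp}(2g,\ZZ)$. Such a character has order at most two. At a general point of $\Delta_0$ the product vanishes to order at least
\[
\sum_r\frac{r_g^2}{2n}=\frac{n^{g-1}(n^2+2)}{24}\geq\frac{nN}{24}.
\]
Its $24$th power is therefore a section
\begin{equation}\label{wronskian}
w_\Lambda\in H^0\bigl(X,(\wedge^NJ_\Lambda)^{\otimes24}\otimes\OO(12N\lambda-nN\delta_0)\bigr).
\end{equation}
Outside $\Delta_0$ it is non-zero exactly where the $\theta_r$ are linearly independent in $J_\Lambda$. Let $\kappa\geq1$ be the constant of Proposition \ref{zero} in the appendix.

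\begin{proposition}\label{construction}
Let $a_1,a_2\geq0$ be integers such that
\[
(a_1+a_2+1)(a_2+1)\geq\kappa\,n^g .
\]
Then the class
\[
M=a_1h_1+a_2h_2+\frac12\,\lambda-\frac n{24}\,\delta_0
\]
is pseudo-effective on every irreducible subvariety of $X'$ that contains a good point. In particular $M\geq0$.
\end{proposition}

\begin{proof}
Take $\Lambda=\{\alpha:\alpha_2\leq a_2,\ \alpha_1+\alpha_2\leq a_1+a_2\}$. With $T_1=a_1+a_2+1$ and $T_2=a_2+1$, this set contains all $\alpha$ with $\alpha_1/T_1+\alpha_2/T_2<1$. By Proposition \ref{zero} the section $w_\Lambda$ vanishes at no good point.

For $i\leq a_1+a_2$ the piece of degree $i$ of $J_\Lambda^\vee$ is $V_1^{\otimes(i-e)}\otimes\Sym^eV_2$, where $e=\min(i,a_2)$. Since $V_2\cong V_2^\vee\otimes\det V_2$, its twist by $a_1h_1+a_2h_2$ is
\[
\Sym^e(V_2^\vee)\otimes\OO\bigl((a_1-i+e)h_1+(a_2-e)h_2\bigr),
\]
which is nef. Hence $J_\Lambda^\vee(a_1h_1+a_2h_2)$ is nef, and so is the $24$th tensor power $\mathcal G$ of its $N$th exterior power.

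Now $w_\Lambda$ is a map $\mathcal G\to\OO(24NM)$ that is surjective at the good points. For any ample rational class $H$ on $X'$ the bundle $\Sym^m(\mathcal G)(mH)$ is globally generated for large divisible $m$. So a multiple of $24NM+H$ has no good point in its base locus. Let $H$ tend to zero.
\end{proof}

\begin{corollary}\label{lower}
There is an $\varepsilon>0$, depending only on $g$, such that for all real $a_1,a_2\geq0$ and $k>0$
\[
a_1h_1+a_2h_2+k\lambda\ \geq\ \varepsilon\,\bigl((a_1+a_2+k)(a_2+k)\,k^{g-2}\bigr)^{1/g}\,\delta_0 .
\]
\end{corollary}

\begin{proof}
We may assume $k=1$. We may also round the $a_i$ down to integers, since this divides $T=(a_1+a_2+1)(a_2+1)$ by at most $6$. If $T<2^g\kappa$ we use that $\lambda$ is big. Otherwise we apply the proposition to the largest even $n$ with $\kappa n^g\leq T$, which satisfies $2n\geq(T/\kappa)^{1/g}$.
\end{proof}

\section{The weights that occur}

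In this section $g\geq3$. We first exclude the weights $(\rho_1,\rho_2,0,\dots,0)$. For this we deform a curve while keeping the periods of two differentials fixed. For one differential these are the isoperiodic deformations studied in \cite{McMullen}.

\begin{proposition}\label{vanishing}
A regular function $F$ on the total space of $\EE^\vee\oplus\EE^\vee$ over $\bM_g$ is constant.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be Teichm\"uller space. The space $U=H^1(C_t,\CC)$ does not depend on $t\in\mathcal T$, and it has projections $\pi_t:U\to H^1(C_t,\OO)=\EE_t^\vee$. Let $Q$ be the connected manifold, of dimension $4g-1$, of linearly independent pairs $y=(y_1,y_2)$ in $U$ with $y_1\cup y_2=0$. Consider the holomorphic function
\[
f(t,y)=F(C_t;\pi_ty_1,\pi_ty_2)\qquad\text{on }\mathcal T\times Q .
\]

Let $\Omega$ be the manifold of triples $w=(t,\omega_1,\omega_2)$, with $\omega_i\in H^0(C_t,K)$, for which $\omega_1H^0(K)+\omega_2H^0(K)$ has the maximal dimension $2g-1$. Taking cohomology classes gives a map $p:\Omega\to Q$. The kernel of $dp$ is the annihilator of this subspace in $T_t\mathcal T=H^0(K^2)^\vee$, and it has dimension $g-2$. As $\dim\Omega=5g-3$, the map $p$ is a submersion.

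Suppose that the real and imaginary parts of $y=p(w)$ span a rational subspace. Such $w$ are dense, because $p$ is open. The periods of $(\omega_1,\omega_2)$ then form a lattice in $\CC^2$, and the quotient is an abelian surface $B$. Along the fibre of $p$ through $w$, integration gives locally a family of maps $\varphi_t:C_t\to B$ with $\varphi_t^*[d\bar z_i]=\pi_t\bar y_i$. Here $[d\bar z_i]\in H^1(B,\OO)$. But $F(C;\varphi^*[d\bar z_1],\varphi^*[d\bar z_2])$ is a regular function on the proper stack of stable maps of genus $g$ and given class to $B$. So it is locally constant. By density we get
\[
(\partial_\zeta f)\bigl(t,\overline{p(w)}\bigr)=0\qquad\text{for all }w\in\Omega\text{ and }\zeta\in\ker dp_w,
\]
where $\partial_\zeta$ acts on the variable $t$.

Let $\zeta(w)$ be a local holomorphic section of $\ker dp$. The function $(\partial_{\zeta(w)}f)(t(w),\overline{p(w')})$ is holomorphic in $w$, antiholomorphic in $w'$, and zero for $w=w'$. So it vanishes identically. Since $p$ is open, $(\partial_\zeta f)(t,y)=0$ for all $y\in Q$ and all $\zeta\in\ker dp_w$.

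Let $C_t$ be non-hyperelliptic and $x\in C_t$. There is a pencil $\langle\omega_1,\omega_2\rangle$ whose base divisor is exactly $x$. By the base point free pencil trick it gives a point $w\in\Omega$, and evaluation at $x$ lies in $\ker dp_w$. These evaluations span $H^0(K^2)^\vee$. Hence $f$ does not depend on $t$.

For $y=p(w)$ we have $\pi_{t(w)}y_i=0$. So on the open set $p(\Omega)$ the function $f$ equals the constant value of $F$ on the zero section. Thus $f$ is constant, and so is $F$.
\end{proof}

\begin{proposition}\label{weights}
If there is a non-zero modular form of weight $\rho\neq0$, then $\rho_3\geq1$ and $|\rho_i|\ll\rho_3$ for $i\geq3$.
\end{proposition}

\begin{proof}
Put $\Pi'=h_1h_2\Pi$ and fix an ample class $H$ on $X_2'$. We measure degrees against the movable curve class $\Pi'H^{g-3}$. By Lemma \ref{relations}(i) the classes $x_1$ and $x_2$ have degree zero. We claim that every non-zero torsion-free quotient of $\mathcal K=\ker(\EE\to V_2^\vee)$ has positive degree.

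A quotient $\mathcal K/\mathcal K_0$ has the same degree as $\EE/\mathcal K_0$, which has rank at least $3$. On a smooth blow-up of $X_2'$ the latter becomes a locally free quotient $\mathcal Q$ of $\EE$. The class $\ell=c_1(\mathcal Q)$ is nef, and the degree in question is $\ell\,\Pi'H^{g-3}\geq0$.

Suppose that it is zero. As $H$ is big and nef on the blow-up, we get $\ell^a\lambda^{g-2-a}\Pi'=0$ for $1\leq a\leq g-2$. By (c) then $s_{(a)}(\mathcal Q)\lambda_{g-2-a}\Pi'=0$ for these $a$. The kernel of $\EE\to\mathcal Q$ has rank at most $g-3$, so $c(\EE)/c(\mathcal Q)$ vanishes in degree $g-2$. Since $1/c(\mathcal Q)=\sum(-1)^as_{(a)}(\mathcal Q)$, we find $\lambda_{g-2}\Pi'=0$. This contradicts Lemma \ref{relations}(ii) and (b), and the claim follows.

The claim says that $\mu_{\max}(\mathcal K^\vee)<0$. The maximal slope with respect to a movable class is finite, is attained, and is additive in tensor products \cite{GKP}. Let $p$ be the sum of the positive entries among $\rho_3,\dots,\rho_g$, and $-q$ the sum of the negative ones. The push down of $L_\rho$ to $X_2'$ is a direct summand of
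\[
\mathcal K^{\otimes p}\otimes(\mathcal K^\vee)^{\otimes q}\otimes\OO(\rho_1x_1+\rho_2x_2).
\]
It has a non-zero section, so $p\,\mu_{\max}(\mathcal K)+q\,\mu_{\max}(\mathcal K^\vee)\geq0$. Hence $q\ll p$.

If $\rho_3\leq0$, then $p=q=0$. In that case $\EE_\rho$ is a summand of $\Sym^{\rho_1}\EE\otimes\Sym^{\rho_2}\EE$, which has no sections by Proposition \ref{vanishing}. So $\rho_3\geq1$ and $q\ll p\ll\rho_3$.
\end{proof}

\section{The upper bound}

We keep $g\geq3$. The class $M$ of Proposition \ref{construction} need not be nef. We show that it behaves like a nef class after multiplication by $\Pi$.

\begin{lemma}\label{special}
Let $Y\subset X'$ be an irreducible subvariety that does not lie over $\Delta_0$ and has no good point. Then $\Pi\cdot Y$ has degree zero against all products of divisor classes of $X'$.
\end{lemma}

\begin{proof}
Abelian subvarieties come in countably many algebraic families. So there is a smooth projective $Y'$, generically finite over $Y$, with the following property. Over the complement of a normal crossing divisor the Jacobian has an abelian subscheme $B$, of relative dimension $d$, that makes the flags special.

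The variation of Hodge structure of the Jacobian splits, and so does its canonical extension. Thus $\EE=\EE_1\oplus\EE_2$ on $Y'$, where $\EE_1^\vee$ extends $\Lie B$, and $c(\EE_1)c(\EE_1^\vee)=1$ by \cite{EV}. In particular $c_d(\EE_1)^2=0$. Let $V\subset\EE_1^\vee$ be a line subbundle and $y=-c_1(V)$. As in \eqref{top}, we have $y^{2d}=0$, and $y^{2d-1}$ is divisible by $c_d(\EE_1)$.

If $V_1\subset\Lie B$ we take $V=V_1$. Since $d\leq g-1$ we get $h_1^{2g-2}=0$.

Otherwise $d\leq g-2$, and after blowing up $Y'$ the line $V_2\cap\Lie B$ extends to a subbundle $V$. The map $V_1\otimes V\to\det V_2$ is non-zero, so $h_2\leq x_1+y$. All three classes are nef. Against a product of nef classes the degree of $\Pi$ therefore lies between $0$ and that of
\[
x_1^{2g-2}(x_1+y)^{2g-4}=x_1^{2g-2}y^{2g-4}+(2g-4)\,x_1^{2g-1}y^{2g-5}.
\]
The first term vanishes because $2g-4\geq2d$. In the second, both $x_1^{2g-1}$ and $y^{2g-5}$ are divisible by $c_d(\EE_1)$, so it vanishes too. Since nef classes span all divisor classes, we are done.
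\end{proof}

\begin{lemma}\label{positivity}
Let $M$ be as in Proposition \ref{construction}, let $P_1,\dots,P_e$ be nef classes and let $a\geq0$. Then $Y\cdot\Pi\,M^aP_1\cdots P_e\geq0$ for every effective cycle $Y$ of the appropriate dimension on $X'$.
\end{lemma}

\begin{proof}
We use induction on $a$, the case $a=0$ being clear. Let $Y$ be irreducible. If $Y$ contains a good point, then $Y\cdot M$ is a limit of effective cycles and the induction hypothesis applies. If $Y$ lies over $\Delta_0$, a generically finite cover of $Y$ maps to the flag bundle over $\bM_{g-1,2}$. By Lemma \ref{relations}(iii) we may there replace $M$ by the nef class
\begin{equation}\label{Mboundary}
a_1h_1+a_2h_2+\frac12\,\lambda+\frac n{24}\,(\psi_1+\psi_2).
\end{equation}
In the remaining case the number is zero by Lemma \ref{special}.
\end{proof}

For a weight with $\rho_3\geq0$ we put
\[
G(\rho)=\bigl(\rho_1\,\rho_2\,\rho_3^{\,g-2}\bigr)^{1/g}.
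\]

\begin{proposition}\label{upper}
A non-zero modular form $F$ of weight $\rho\neq0$ satisfies $\ord_{\Delta_0}F\ll G(\rho)$.
\end{proposition}

\begin{proof}
Put $k=\rho_3$, so that $k\geq1$. Write the divisor of $F$ on $X$ as $D+b\Delta_0+E$, where $D$ has no boundary components and $E$ is supported on the $\Delta_i$ with $i>0$.

We begin by differentiating. By (d), each prime component of $D$ is over $\mathcal M_g$ the divisor of a non-constant modular form. The weights of these forms, counted with multiplicity, add up to $\rho$. By Proposition \ref{weights} all multiplicities in $D$ are therefore at most $k$. On $X'$ we thus have $D=\sum m_lZ_l$ with $Z_l$ prime and $m_l\leq dk$, where $d$ is the degree of $X'\to X$.

Fix an ample class $H$ on $X'$ such that $T_{X'}(H)$ is globally generated. Applying a general section of this bundle to the equation of $Z_l$ shows that $Z_l\cdot(Z_l+H)$ is effective. Hence
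\begin{equation}\label{effective}
D\cdot(D+dkH)\quad\text{is the class of an effective cycle.}
\end{equation}

Next we choose a test class. Let $n$ be the smallest even integer with $n\geq G(\rho)/k$. Since $G(\rho)\geq k$, we have $n^g\leq2^g\rho_1\rho_2/k^2$. So $a_i=\lceil2^g\kappa\rho_i/k\rceil$ satisfies the hypothesis of Proposition \ref{construction}. Let $M$ be the resulting class.

The product of nef classes $\Phi=\prod_{i=3}^{g-1}h_i^{g-i}$ has degree one on the fibres of $X\to X_2$. For $g$ divisor classes on $X'$ we write $(P_1\cdots P_g)$ for the degree of $P_1\cdots P_g\,\Pi\,\Phi$. By Proposition \ref{weights} there is a constant $m$, depending only on $g$, such that for
\[
P=m\,(\rho_1h_1+\rho_2h_2+kH)
\]
both $P_0=P-L_\rho-dkH$ and $P-k(a_1h_1+a_2h_2+\lambda/2)$ are nef.

Consider the class $R=P-b\delta_0=D+E+dkH+P_0$. We claim that
\begin{equation}\label{square}
(R^2M^{g-2})\geq0 .
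\end{equation}
Lemma \ref{positivity} gives $(R\,(dkH+P_0)\,M^{g-2})\geq0$. It also gives $(R\,D\,M^{g-2})\geq0$, by \eqref{effective} and because $D$ and $E$ have no common component. For $1\leq i\leq g/2$, the bundle $\EE$ and the class $\delta_0$ on $\bM_{i,1}\times\bM_{g-i,1}$ are pulled back from $\bM_{i,1}\times\bM_{g-i}$. So $(\delta_i\,\delta_0\,M^{g-2})=0$ for dimension reasons, and $(R\,E\,M^{g-2})=(P\,E\,M^{g-2})\geq0$. Adding the three inequalities gives \eqref{square}.

As $(P\,\delta_0\,M^{g-2})\geq0$, it follows that
\begin{equation}\label{final}
-b^2\,(\delta_0^2M^{g-2})\leq(P^2M^{g-2}).
\end{equation}
We estimate both sides. The class $P-kM$ is the sum of a nef class and a positive multiple of $\delta_0$. Lemma \ref{positivity} therefore gives $k^{g-2}(P^2M^{g-2})\leq(P^g)$. By Lemma \ref{relations}(i) only the monomials $h_1^uh_2^vH^{g-u-v}$ with $u\leq1$ and $u+v\leq2$ contribute to $(P^g)$. Hence
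\[
k^{g-2}\,(P^2M^{g-2})\ll\rho_1\rho_2k^{g-2}=G(\rho)^g .
\]
We compute the left side of \eqref{final} over $\bM_{g-1,2}$, using Lemma \ref{relations}(iii) and \eqref{Mboundary}. Dropping products of nef classes, we find
\[
-(\delta_0^2M^{g-2})\gg n^{g-2}\int_{\bM_{g-1,2}}\psi_1^{g-1}\lambda_{g-1}\lambda_{g-2}.
\]
The integral is positive by the string equation and (b). So $b^2(nk)^{g-2}\ll G(\rho)^g$. Since $nk\geq G(\rho)$, we get $b\ll G(\rho)$.
\end{proof}

\section{The effective cone}

We can now collect the results.

\begin{theorem}\label{main}
For each $g\geq3$ there are constants $\varepsilon_g,C_g>0$ with the following properties, where $G(\rho)=(\rho_1\rho_2\rho_3^{g-2})^{1/g}$.
\begin{enumerate}
\item[(i)] If $F$ is a non-zero Teichm\"uller modular form of weight $\rho\neq0$, then $\rho_3>0$ and $\ord_{\Delta_0}F\leq C_g\,G(\rho)$.
\item[(ii)] If $\rho_3>0$ and $\rho_g\geq0$, then for some $m\geq1$ there is a non-zero form $F$ of weight $m\rho$ with $\ord_{\Delta_0}F\geq\varepsilon_g\,G(m\rho)$.
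\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is contained in Propositions \ref{weights} and \ref{upper}.

For (ii) write $L_\rho=\sum a_ih_i$, with $a_i=\rho_i-\rho_{i+1}\geq0$ and $\rho_{g+1}=0$. Then $\sum_{i\geq3}a_i=\rho_3$. Lemma \ref{big} and Corollary \ref{lower} give
\[
L_\rho\geq\varepsilon\,(a_1h_1+a_2h_2+\rho_3\lambda)\geq\varepsilon'G(\rho)\,\delta_0
\]
with $\varepsilon,\varepsilon'>0$ depending only on $g$. The class $L_\rho$ comes from a relatively ample class on a partial flag bundle. It is big there, because $L_\rho\geq\varepsilon\rho_3\lambda$ and $\lambda$ is big on the base. So $L_\rho-b\delta_0$ is big there for $0\leq b<\varepsilon'G(\rho)$. For rational $b$ in this range a multiple of it has a non-zero section.
\end{proof}

\begin{theorem}\label{cone}
For each $g\geq2$ there are constants $\varepsilon_g,C_g>0$ with the following property. Let $j,k,b_0,\dots,b_{[g/2]}$ be non-negative real numbers. If $jh+k\lambda-\sum b_i\delta_i$ is pseudo-effective on $\PP(\EE)$, then
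\[
b_0\leq C_g\,(j+k)^{1/g}k^{1-1/g}\qquad\text{and}\qquad b_i\leq C_g\,k\quad(i\geq1).
\]
If these inequalities hold with $\varepsilon_g$ in place of $C_g$, then the class is pseudo-effective.
\end{theorem}

\begin{proof}
The class $h+\lambda$ is big on $\PP(\EE)$. Adding a small multiple of it and approximating, we see that the bound on $b_0$ need only be proved for classes of actual modular forms. For these it is Theorem \ref{main}(i) with $\rho=(j+k,k,\dots,k)$ if $g\geq3$, and Theorem \ref{genus2} if $g=2$.

Let $H$ be ample on $\bM_g$. Intersecting with $h^{2g-1}H^{2g-4}$ and using \eqref{top}, which also holds for $g=2$, gives
\[
b_i\,\delta_i\lambda_gH^{2g-4}\leq k\,\lambda\lambda_gH^{2g-4}.
\]
For $i\geq1$ the class $\lambda_g$ restricts to $\lambda_i\otimes\lambda_{g-i}$ on $\bM_{i,1}\times\bM_{g-i,1}$. By (b) and (c) we have $\int_{\bM_{l,1}}\psi^{l-1}\lambda^{l-1}\lambda_l>0$ for all $l\geq1$. Hence $\delta_i\lambda_gH^{2g-4}>0$, and $b_i\ll k$.

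For the converse we may assume $k>0$. Corollary \ref{lower} with $a_2=0$ shows that $jh+\frac k2\lambda-b_0\delta_0$ is pseudo-effective. So is $\frac k2\lambda-\sum_{i\geq1}b_i\delta_i$, since $\lambda$ is big.
\end{proof}

\begin{corollary}
For every $g\geq2$ the pseudo-effective cone of $\PP(\EE)$ over $\bM_g$ is not polyhedral.
\end{corollary}

\begin{proof}
Otherwise $k\mapsto\beta_g(1,k)$ would be piecewise linear, with finitely many pieces. But it vanishes at $k=0$ and is at least $\varepsilon_gk^{1-1/g}$.
\end{proof}

\section{More on Genus Two and Three}

In genus two the construction of Section \ref{sectheta} comes close to the upper bound of Theorem \ref{genus2}.

\begin{proposition}
For $j/k\to\infty$ we have
\[
120\leq\liminf\frac{jk}{\beta_2(j,k)^2}\leq\limsup\frac{jk}{\beta_2(j,k)^2}\leq128 .
\]
\end{proposition}

\begin{proof}
The first inequality follows from Theorem \ref{genus2}. For the last one fix an integer $s\geq1$ and put $\sigma=1+\sqrt{2s}$. Take a Jacobian $A$ with N\'eron--Severi group $\ZZ\Theta$, and linear coordinates $t_1,t_2$ at the origin. Let $\nu$ be the monomial valuation with $\nu(t_1)=1$ and $\nu(t_2)=s$. The substitution $t_2=u^s$ shows that two germs $f,f'$ have intersection multiplicity at least $\nu(f)\nu(f')/s$.

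Let $C\equiv d\,\Theta$ be an irreducible curve with local equation $f$. Since $C$ is not elliptic, $\partial f/\partial t_1$ defines a non-zero section of $\OO_C(C)$. So $\nu(f)(\nu(f)-1)\leq2sd^2$, and $\nu(f)\leq d\sigma$. Summing over components, we see that every non-zero theta function of level $n$ has $\nu\leq n\sigma$.

The section \eqref{wronskian} is therefore non-zero for $\Lambda=\{\alpha:\alpha_1+s\alpha_2\leq n\sigma\}$. We use the filtration of $J_\Lambda$ by line bundles, and note that $\alpha_1x_1+\alpha_2x_2$ is at most the nef class $\alpha_1h+\alpha_2\lambda$. This gives
\[
\sum_{\alpha\in\Lambda}(\alpha_1h+\alpha_2\lambda)+\frac{n^2}2\,\lambda\geq\frac{n^3}{24}\,\delta_0 .
\]
Divide by $n^3$ and let $n\to\infty$. The left side tends to $\sigma^3(sh+\lambda)/6s^2$. Hence $\beta_2(s,1)\geq s^2/4\sigma^3$, which is asymptotic to $\sqrt{s/128}$. Since $\beta_2$ is homogeneous and increasing in $j$, the result follows.
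\end{proof}

Finally we note that the form $\chi_{4,0,8}$ of \cite{CFG2,GK} lies on the boundary of the cone in genus three.

\begin{proposition}
We have $\beta_3(j,k)\leq(j+4k)/36$, with equality for $j\leq k/2$.
\end{proposition}

\begin{proof}
Let $\mathcal U=\OO\oplus\OO\oplus\OO(1)$ on $\PP^1$. A general section of the globally generated bundle $\Sym^4\mathcal U$ defines a family of irreducible plane quartics with at most one node. Its Hodge bundle is $\mathcal U\otimes\det\mathcal U$, so $\lambda$ has degree $4$. The family misses $\Delta_1$ and the hyperelliptic divisor, whose class is $9\lambda-\delta_0-3\delta_1$. So $\delta_0$ has degree $36$.

A quotient $\OO(1)$ of the Hodge bundle lifts the family to a curve in $\PP(\EE)$ on which $h$ has degree $1$. Such curves pass through a general point, which gives the inequality. Equality holds for the effective classes $9\lambda-\delta_0$ and $4h+8\lambda-\delta_0$, hence on the cone that they span.
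\end{proof}

\section{Appendix on a zero estimate}

The argument below follows the method of \cite{Ph}. We also use a theorem of Ax \cite{Ax}, in the following form. Let $Z$ be a subvariety of an abelian variety $A$ and let $W\subset\Lie A$ be an affine subspace. Let $U$ be an irreducible analytic component of $W\cap\exp^{-1}(Z)$ with $\dim U>\dim W-\operatorname{codim}Z$. Then $\exp(U)$ lies in a translate of a proper abelian subvariety.

\begin{proposition}\label{zero}
For each $g\geq2$ there is a constant $\kappa\geq1$ with the following property. Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$ with a good flag $V_1\subset V_2$. Let $n\geq2$ and $T_1\geq T_2>0$ with $T_1T_2\geq\kappa n^g$. Then for every non-zero theta function $f$ of level $n$, the series $f(t_1v_1+t_2v_2)$ contains a monomial $t^\alpha$ with $\alpha_1/T_1+\alpha_2/T_2<1$.
\end{proposition}

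\begin{proof}
Suppose not. Write $|\alpha|=\alpha_1/T_1+\alpha_2/T_2$ and $\eta=1/(g+1)$. For $0\leq m\leq g$ let $I_m$ be the ideal sheaf on $A$ generated by the derivatives $\partial_{v_1}^{\alpha_1}\partial_{v_2}^{\alpha_2}f$ with $|\alpha|\leq m\eta$. Their zero sets form a decreasing chain of $g+1$ proper closed subsets, all containing the origin. So two consecutive ones, those of $I_m$ and $I_{m+1}$, share an irreducible component $Z$. Let $e$ be its codimension and $l$ the length of $\OO_{A,Z}/I_m$.

We first bound $l$ from above. Let $L\equiv n\Theta$ be the line bundle of which $f$ is a section. For $f'\in H^0(L)$ and $y\in V_2$, the function $z\mapsto f(z+y)f'(z-y)$ is a section of $L^2$. Where $f'\neq0$, its Taylor coefficients in $y$ with $|\alpha|\leq m\eta$ generate $I_m$. As $L$ is base point free, $I_m\otimes L^2$ is globally generated. B\'ezout's inequality for $e$ general sections gives
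\[
l\leq(2n)^e\,g!\,.
\]

Now let $x$ be a general point of $Z$. Then $l$ is the length at $x$ of the restriction of $\OO/I_m$ to a linear slice transversal to $Z$. The derivatives of order $|\alpha|\leq\eta$ of sections of $I_m$ lie in $I_{m+1}$, and so vanish at $x$. Counting monomials, we get
\[
l\geq\eta T_1\ \text{ if }V_1\cap T_xZ=0,\qquad l\geq\eta^2T_1T_2/2\ \text{ if }V_2\cap T_xZ=0 .
\]

Let $e=1$. Then $V_1\cap T_xZ=0$, for otherwise $V_1$ would be tangent to the stabilizer of $Z$ and the flag would be special. Since $T_1\geq\sqrt\kappa\,n$, we get $\eta\sqrt\kappa\leq2\,g!$.

Let $e\geq2$, and suppose that $V_2\cap T_xZ\neq0$ for general $x$. By the constant rank theorem, some translate of $V_2$ meets $\exp^{-1}(Z)$ in a component $U$ of positive dimension. Let $B$ be the smallest abelian subvariety a translate of which contains $\exp(U)$. By the theorem of Ax $B\neq A$, and clearly $V_2\cap\Lie B\neq0$. As the flag is good, $B$ has dimension $g-1$ and $V_2\cap\Lie B$ is a line. So $U$ is an affine line, and the Zariski closure of $\exp(U)$ is a translate of $B$. This translate lies in $Z$, which is impossible for $e\geq2$. Therefore $V_2\cap T_xZ=0$, and $\eta^2\kappa\leq2^{g+1}g!$.

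For large $\kappa$ both cases give a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} E.\ Arbarello, M.\ Cornalba: The Picard groups of the moduli spaces of curves. Topology \textbf{26} (1987), 153--171.

\bibitem{Ax} J.\ Ax: Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups. Amer.\ J.\ Math.\ \textbf{94} (1972), 1195--1204.

\bibitem{BG} B.\ Bakker, S.\ Grushevsky: The asymptotic slopes of $\bM_g$ and $\overline{\mathcal A}_g$. arXiv:2612.02343.

\bibitem{Braun} L.\ Braun: The moduli space of stable rational curves with seven marked points is not a Mori Dream Space. arXiv:2611.41144.

\bibitem{CFG1} F.\ Cl\'ery, C.\ Faber, G.\ van der Geer: Covariants of binary sextics and vector-valued Siegel modular forms of genus two. Math.\ Ann.\ \textbf{369} (2017), 1649--1669.

\bibitem{CFG2} F.\ Cl\'ery, C.\ Faber, G.\ van der Geer: Concomitants of ternary quartics and vector-valued Siegel and Teichm\"uller modular forms of genus three. Selecta Math.\ \textbf{26} (2020), no.\ 55.

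\bibitem{CG} F.\ Cl\'ery, G.\ van der Geer: On vector-valued Siegel modular forms of degree $2$ and weight $(j,2)$. With two appendices by G.\ Chenevier. arXiv:1709.01748.

\bibitem{CGG} F.\ Cl\'ery, G.\ van der Geer, S.\ Grushevsky: Siegel modular forms of genus 2 and level 2. arXiv:1306.6018.

\bibitem{EL} L.\ Ein, R.\ Lazarsfeld: Seshadri constants on smooth surfaces. Ast\'erisque \textbf{218} (1993), 177--186.

\bibitem{EV} H.\ Esnault, E.\ Viehweg: Chern classes of Gauss--Manin bundles of weight 1 vanish. K-Theory \textbf{26} (2002), 287--305.

\bibitem{Faber} C.\ Faber: A conjectural description of the tautological ring of the moduli space of curves. In: Moduli of Curves and Abelian Varieties, Vieweg, 1999, 109--129.

\bibitem{FP} C.\ Faber, R.\ Pandharipande: Hodge integrals and Gromov--Witten theory. Invent.\ Math.\ \textbf{139} (2000), 173--199.

\bibitem{FL} W.\ Fulton, R.\ Lazarsfeld: Positive polynomials for ample vector bundles. Ann.\ of Math.\ \textbf{118} (1983), 35--60.

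\bibitem{GK} G.\ van der Geer, A.\ Kouvidakis: Effective divisors on projectivized Hodge bundles and modular forms. arXiv:2302.00329.

\bibitem{Gh} I.\ Gheorghita: Effective divisors in the projectivized Hodge bundle. arXiv:1812.05024.

\bibitem{GKP} D.\ Greb, S.\ Kebekus, T.\ Peternell: Movable curves and semistable sheaves. Int.\ Math.\ Res.\ Not.\ (2016), 536--570.

\bibitem{Igusa} J.-I.\ Igusa: Theta Functions. Springer, 1972.

\bibitem{KZ} D.\ Korotkin, P.\ Zograf: Tau function and moduli of differentials. Math.\ Res.\ Lett.\ \textbf{18} (2011), 447--458.

\bibitem{Looijenga} E.\ Looijenga: Smooth Deligne--Mumford compactifications by means of Prym level structures. J.\ Algebraic Geom.\ \textbf{3} (1994), 283--293.

\bibitem{Mason} G.\ Mason: Vector-valued modular forms and linear differential operators. Int.\ J.\ Number Theory \textbf{3} (2007), 377--390.

\bibitem{McMullen} C.\ McMullen: Moduli spaces of isoperiodic forms on Riemann surfaces. Duke Math.\ J.\ \textbf{163} (2014), 2271--2323.

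\bibitem{Mullane} S.\ Mullane: Non-polyhedral effective cones from the moduli space of curves. arXiv:2001.08204.

\bibitem{Mumford} D.\ Mumford: Towards an enumerative geometry of the moduli space of curves. In: Arithmetic and Geometry II, Birkh\"auser, 1983, 271--328.

\bibitem{Ph} P.\ Philippon: Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs. Bull.\ Soc.\ Math.\ France \textbf{114} (1986), 355--383.

\end{thebibliography}

\end{document}
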